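\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\set}[1]{\left\{ #1 \right\}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Simple Quadratic Lower Bound for\\ Read-Once Parity Branching Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, elementary proof that an explicit symmetric function of $n$ bits requires read-once parity branching programs of size $\Omega(n^2)$. This simplifies and strengthens the $\Omega(n^2/\log^2 n)$ lower bound of Volk. The proof consists of a random coloring and a dimension count, and it relies on no earlier lower bound.
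\end{abstract}

\section{Introduction}

Lower bounds are often easier to prove for polynomials than for boolean functions, because an identity between polynomials can be differentiated, or evaluated over a larger field. These operations usually say little about boolean computation, where the output is prescribed only on $\set{0,1}^n$. Volk \cite{Vol26} recently pointed out that read-once parity branching programs are an exception. Such a program computes a multilinear polynomial, and a multilinear polynomial is determined by its values on the cube. He used this to transfer a lower bound for syntactically multilinear circuits \cite{RSY08,AKV20} to the boolean setting.

In this paper we start from the same observation, but we analyze the branching program directly instead of passing to circuits. The resulting proof is much shorter, and it gives a better bound for a simpler function.

\subsection{Read-Once Parity Branching Programs}

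We use the same model as \cite{Vol26}.

\begin{definition}
\label{def:bp}
A \emph{parity branching program} ($\oplus$-BP) is a directed acyclic multigraph with two distinguished vertices $s$ and $t$, in which each edge carries one of the labels $0$, $1$, $x_i$ or $\neg x_i$. Its output on $x \in \set{0,1}^n$ is the parity of the number of $s \to t$ paths whose labels all evaluate to $1$. It is \emph{read-once} if no $s \to t$ path has two edges that involve the same variable. Its \emph{size} is its number of edges.
\end{definition}

Exponential lower bounds are classical for deterministic and non-deterministic read-once programs, but proving one for the parity version is an open problem \cite[Research Problem 16.14]{Juk12}. Ne\v{c}iporuk's method \cite{Nec66} gives $\Omega(n^{3/2}/\log n)$, by an argument of Pudl\'ak (see \cite{KW93}). The main theorem of \cite{Vol26} is a lower bound of $\Omega(n^2/\log^2 n)$ for a function computable in polynomial time. That paper also derives from \cite{CKSV22,Orz25} an $\Omega(n^2)$ bound for an elementary symmetric function, under the additional assumption that the program is layered.

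We prove a quadratic bound without this assumption. Write $|x|$ for the number of ones in $x$.

\begin{theorem}
\label{thm:main}
Let $m=\lfloor n/10 \rfloor$, and define $f_n : \set{0,1}^n \to \set{0,1}$ by
\[
f_n(x) = \binom{|x|}{n-m} \bmod 2 .
\]
For all sufficiently large $n$, every read-once $\oplus$-BP computing $f_n$ has at least $n^2/200$ edges. It also has at least $n^2/200$ vertices.
\end{theorem}

The function $f_n$ is clearly computable in polynomial time, so Theorem~\ref{thm:main} implies the main theorem of \cite{Vol26}. In Section~\ref{sec:majority} we note that the bound is tight for $f_n$, and that it extends to the majority function.

\subsection{Technique}

The proof in \cite{Vol26} invokes the circuit lower bound of Alon, Kumar and Volk \cite{AKV20}. That bound combines a multilinear version of the Baur--Strassen theorem \cite{RSY08}, the rank of coefficient matrices, and the solution of a generalization of Galvin's problem in extremal set theory. A dynamic program over non-crossing matchings is then needed to show that the hard function is explicit. We replace all of this by two short steps.

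The first step (Section~\ref{sec:layers}) finds layers in an arbitrary read-once program. We color the variables red and blue at random, and take the coefficient of the product of all red variables. Only paths that read every red variable contribute, and all such paths through a given vertex reach it after the same number of red edges. This number serves as the layer of the vertex. Each of $\Omega(n)$ middle layers expresses an elementary symmetric polynomial in the blue variables as a sum of products of lower-degree polynomials, with one product per vertex. Cutting paths according to the variables read so far is standard (see, e.g., \cite{BRS93}), and so are random partitions of the variables \cite{Raz09}. Their use to remove the layering assumption is, to our knowledge, new.

The second step (Section~\ref{sec:counting}) shows that such a sum must have $\Omega(n)$ terms. The idea of bounding the width of a layer by differentiating a sum of products is due to Kumar \cite{Kum19}, and was developed by Chatterjee, Kumar, She and Volk \cite{CKSV22}. The inequality we need is not new. It follows from their method and from Orzel's bound on the dimension of the singular locus of the elementary symmetric polynomials \cite{Orz25} (see \cite{MZ17,LMP19} for characteristic zero). We give a direct proof that avoids algebraic geometry, using the pigeonhole principle and a dimension count in the style of Smolensky \cite{Smo87,Smo97}.

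\section{Read-Once Parity Branching Programs and Sums of Products}
\label{sec:layers}

For a set $Y$ of variables, let
\[
S_d(Y) = \sum_{\substack{T \subseteq Y\\ |T|=d}} \ \prod_{y \in T} y
\]
be the elementary symmetric polynomial of degree $d$ over $\F_2$. We will use the following lemma, which is proved in Section~\ref{sec:counting}.

\begin{lemma}
\label{lem:products}
Let $2 \le d \le |Y|$. If $S_d(Y)=\sum_{i=1}^w g_i h_i$, where all $g_i,h_i \in \F_2[Y]$ have degree less than $d$, then $2w \ge |Y|-d+1$.
\end{lemma}

\subsection{From the Boolean Model to the Algebraic Model}

Let $X=\set{x_1,\ldots,x_n}$. The \emph{weight} of a path is the product of its labels in $\F_2[X]$, where $\neg x_i$ is read as $1+x_i$. The next claim is the observation of \cite{Vol26}, applied to our function.

\begin{claim}
\label{cl:poly}
In a read-once $\oplus$-BP computing $f_n$, the weights of the $s \to t$ paths sum to $S_{n-m}(X)$.
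\end{claim}

\begin{proof}
Both polynomials are multilinear, and both take the value $f_n(x)$ at every $x \in \F_2^n$.
\end{proof}

\subsection{Finding Layers in an Unlayered Program}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a read-once $\oplus$-BP computing $f_n$, and delete the vertices that lie on no $s \to t$ path. Every vertex other than $s$ now has an incoming edge, so it suffices to find $n^2/200$ such vertices. We may assume that there are at most $n^2$ vertices.

For a vertex $v$, let $X_v$ be the set of variables that appear on at least one $s \to v$ path. Since the program is read-once,
\begin{equation}
\label{eq:once}
\text{no variable of $X_v$ appears on a $v \to t$ path.}
\end{equation}

\medskip\noindent\emph{The coloring.}
Color each variable red or blue, uniformly and independently. Call a set of variables \emph{balanced} if its numbers of red and blue elements differ by less than $m$. By the Chernoff--Hoeffding bound \cite{Hoe63}, a fixed subset of $X$ is unbalanced with probability at most $2e^{-m^2/(2n)}=e^{-\Omega(n)}$. So for large $n$ we can fix a coloring in which the at most $2n^2$ sets $X_v$ and $X \setminus X_v$ are all balanced. One of these sets is $X \setminus X_s=X$. Let $R$ and $B$ be the sets of red and blue variables. Swapping the colors if necessary, we have $|R| \ge n/2 \ge 5m$, and hence $|B|>4m$. Put $d=|B|-m$.

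Call an edge \emph{red} if its label involves a red variable, and call an $s \to t$ path \emph{full} if it has $|R|$ red edges, that is, if it reads every red variable. The \emph{blue weight} of a path is the product of the labels of its non-red edges. View the polynomials in Claim~\ref{cl:poly} as polynomials in $R$ with coefficients in $\F_2[B]$, and take the coefficient of $\prod_{x \in R}x$. A full path contributes its blue weight, and any other path contributes $0$. As $n-m-|R|=d$, we find that the blue weights of the full paths sum to $S_d(B)$.

\medskip\noindent\emph{The layers.}
Fix an integer $k$ with $2m \le k \le 3m$, and let
\[
V_k=\set{v : |X_v \cap R|=k}.
\]
Cut a full path immediately after its $k$-th red edge, say at the vertex $v$. The $k$ red variables read before the cut belong to $X_v$. All other red variables are read after the cut, so by \eqref{eq:once} they do not belong to $X_v$. Thus $v \in V_k$.

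For $v \in V_k$, let $g_v$ be the total blue weight of the $s \to v$ paths that have exactly $k$ red edges and end with a red edge. Let $h_v$ be the total blue weight of the $v \to t$ paths that have exactly $|R|-k$ red edges. The full paths that are cut at $v$ are precisely the concatenations of a path of the first kind with a path of the second kind. Therefore
\begin{equation}
\label{eq:layer}
S_d(B)=\sum_{v \in V_k} g_v h_v .
\end{equation}

The polynomial $g_v$ is multilinear in $B \cap X_v$, and by \eqref{eq:once} the polynomial $h_v$ is multilinear in $B \setminus X_v$. The sets $X_v$ and $X \setminus X_v$ contain $k \ge 2m$ and $|R|-k \ge 2m$ red variables, respectively. Being balanced, each of them contains more than $m$ blue variables. So each of $g_v$ and $h_v$ misses more than $m$ blue variables, and has degree less than $|B|-m=d$.

Lemma~\ref{lem:products}, applied to \eqref{eq:layer}, gives $|V_k| \ge (m+1)/2$. The $m+1$ sets $V_{2m},\ldots,V_{3m}$ are disjoint and do not contain $s$. Together they have at least $(m+1)^2/2 > n^2/200$ vertices.
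\end{proof}

\section{A Counting Argument for Elementary Symmetric Polynomials}
\label{sec:counting}

It remains to prove Lemma~\ref{lem:products}. If there are too few products, we will find a large set of points on which the space of all functions has small dimension.

\begin{proof}[Proof of Lemma~\ref{lem:products}]
Write $Y=\set{y_1,\ldots,y_N}$, $S_r=S_r(Y)$ and $\partial_j=\partial/\partial y_j$. Suppose that $2w \le N-d$. Then the list
\[
g_1,\ldots,g_w,\quad h_1,\ldots,h_w,\quad S_1,\ldots,S_{d-1}
\]
has at most $N-1$ members. Let $q>d^N$ be a power of $2$. By the pigeonhole principle, there is a set $A \subseteq \F_q^N$ of at least $q^N/q^{N-1}=q$ points on which every polynomial in the list is constant.

The derivative $\partial_j S_r$ is the sum of the monomials of $S_{r-1}$ that avoid $y_j$. Over $\F_2$ this says that $\partial_j S_r=S_{r-1}+y_j\,\partial_j S_{r-1}$. Computing $\partial_j S_d$ once by this recurrence and once by the product rule gives
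\[
y_j^{d-1}+S_1\,y_j^{d-2}+\cdots+S_{d-1} \;=\; \sum_{i=1}^w \left(g_i\,\partial_j h_i+h_i\,\partial_j g_i\right).
\]
On $A$, the coefficients $S_1,\ldots,S_{d-1}$ and the factors $g_i,h_i$ are constants, while $\partial_j g_i$ and $\partial_j h_i$ have degree at most $d-2$. Hence, for every $j$, the power $y_j^{d-1}$ agrees on $A$ with a polynomial $p_j \in \F_q[Y]$ of total degree at most $d-2$.

If a monomial is divisible by $y_j^{d-1}$, then replacing this factor by $p_j$ lowers its total degree and preserves its values on $A$. By induction on the degree, every polynomial therefore agrees on $A$ with a linear combination of the $(d-1)^N$ monomials whose exponents are all at most $d-2$. But every function $A \to \F_q$ is given by a polynomial, and these functions form a space of dimension $|A|$. Thus $q \le |A| \le (d-1)^N$, contradicting the choice of $q$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

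\section{A Tight Bound for Majority}
\label{sec:majority}

Every symmetric function of $n$ bits has a read-once $\oplus$-BP of size $O(n^2)$, which reads the variables in order and keeps count of the ones. So Theorem~\ref{thm:main} is tight for $f_n$ up to a constant factor. The same holds for the majority function on $N$ bits, which equals $1$ when $|x| \ge N/2$.

\begin{corollary}
The smallest read-once $\oplus$-BP for the majority of $N$ bits has size $\Theta(N^2)$.
\end{corollary}

\begin{proof}
Let $D$ be the power of $2$ with $N/4<D \le N/2$. The quantity $n-\lfloor n/10\rfloor$ grows in steps of $0$ or $1$, so it equals $D$ for some $n$, and then $D \le n<2D$. Since $(1+z)^D=1+z^D$ over $\F_2$, for $0 \le a<2D$ the number $\binom{a}{D}$ is odd exactly when $a \ge D$. Hence $f_n(x)=1$ if and only if $|x| \ge D$.

In a program for majority, leave $n$ variables free, set $\lceil N/2\rceil-D$ others to $1$, and set the rest to $0$. There are enough variables for this, because $n-D<D \le \lfloor N/2\rfloor$. The result is a read-once $\oplus$-BP of the same size that computes $f_n$. For large $N$, its size is at least $n^2/200>N^2/3200$.
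\end{proof}

\section{Open Problems}

Jukna's problem of proving an exponential lower bound remains open, and any bound of the form $\omega(n^2)$ would already be interesting. Our argument cannot give one. It produces at most $n$ layers, and Lemma~\ref{lem:products} has no super-linear analogue, since every homogeneous polynomial of degree $d \ge 2$ can be written as $\sum_{i=1}^n x_i h_i$ with $\deg h_i<d$. The prospects of the rank method for this problem are studied in \cite{FLSY26}.

One may also ask whether a quadratic bound holds for \emph{semantic} read-once parity programs, in which only the paths consistent with some input must be read-once. Both Claim~\ref{cl:poly} and property \eqref{eq:once} can fail in that model.

\end{document}
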